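\documentclass[oneside,reqno,11pt]{amsart}

\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Perf}{Perf}

\title{A ratio test for the categorical entropy of twist functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Kim's bounds for the categorical entropy of the twist along a spherical functor in terms of its cotwist.
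The upper bound comes from comparing two consecutive powers of the twist, and needs no hypothesis on the image of the adjoint functor.
The same argument shows that, for nonzero categories, the twist and the cotwist always have equal entropy at $t=0$.
We also show that one of the lower bounds needs a positivity condition, which is automatic at $t=0$ and in categories of finite type.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

Topological entropy records how fast the iterates of a continuous map become complicated.
Its counterpart for an exact endofunctor $\Phi$ of a triangulated category is the {\em categorical entropy} $h_t(\Phi)$, $t \in \mathbb{R}$, of Dimitrov--Haiden--Katzarkov--Kontsevich \cite{DHKK}.
It records how fast the number of cones needed to build $\Phi^nG$ from a generator $G$ grows.

The entropy of the Seidel--Thomas twist along a spherical object \cite{ST} was studied by Ikeda \cite{Ike} and Ouchi \cite{Ouc}, and that of a $\mathbb{P}$-twist by Fan \cite{Fan}.
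Both autoequivalences are instances of the twist $T_S$ along a spherical functor $S$ in the sense of Anno--Logvinenko \cite{AL}, and in both cases the cotwist $C_S$ is a shift.
Kim found the general statement behind these computations.

\begin{thm}[\cite{Kim}, Theorems 1.6 and 1.7 (1)]\label{thm:kim}
If the right adjoint of a spherical functor $S : \cC \to \cD$ sends some object to a split-generator of $\cC$, then
\begin{equation*}
h_t(C_S[2]) \leq h_t(T_S) \leq \max\{0,h_t(C_S[2])\}.
\end{equation*}
\end{thm}

Most of the work in \cite{Kim} goes into the upper bound.
Following Ouchi and Fan, Kim breaks $T_S^nG$ into $n+1$ pieces, estimates them, and determines the growth of the resulting sum.
The upper bound can also be reached through a later theorem of Bae--Choa--Jeong--Karabas--Lee \cite[Theorem 1.1]{BCJKL}, which bounds the entropy of a functor by the larger of its entropies on an invariant subcategory and on the quotient.
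One applies it to the subcategory generated by the image of $S$, and the work then lies in that theorem.
The purpose of this note is to give a direct proof that uses neither sums nor quotients.

\subsection{Results}

The idea is the following.
Let $R$ be the right adjoint of $S$.
The objects $T_S^{n+1}G$ and $T_S^nG$ differ by a single cone, whose complexity is controlled by $RT_S^nG \cong (C_S[2])^nRG$.
If the complexity of $T_S^nG$ grows exponentially, then for infinitely many $n$ this one cone accounts for a fixed proportion of it.
So $C_S[2]$ grows at least as fast as $T_S$.
The hypothesis on the image of $R$ plays no role here.

\begin{thm}[Upper bound]\label{thm:upper}
For every spherical functor $S : \cC \to \cD$ and every $t \in \mathbb{R}$,
\begin{equation*}
h_t(T_S) \leq \max\{0,h_t(C_S[2])\}.
\end{equation*}
\end{thm}

In the next statement, $\delta_t(G,E)$ is the complexity of $E$ relative to a split-generator $G$ of $\cD$ (see Definition \ref{dfn:entropy}).

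\begin{thm}[Lower bound]\label{thm:lower}
Let $R$ be the right adjoint of a spherical functor $S : \cC \to \cD$, and let $t \in \mathbb{R}$.
\begin{itemize}
\item[(1)] If $R$ sends some object to a split-generator of $\cC$, then $h_t(T_S) \geq h_t(C_S[2])$.
\item[(2)] If $\Ker SR$ contains an object $E$ with $\delta_t(G,E) > 0$, then $h_t(T_S) \geq 0$.
When $t = 0$ or $\cD$ is of finite type, it is enough that $\Ker SR \neq 0$.
\end{itemize}
\end{thm}

\begin{rmk}
In \cite[Theorem 1.7 (2)]{Kim}, part (2) is stated under the sole assumption $\Ker SR \neq 0$.
The last step of the proof given there, $\lim \frac{1}{n}\log\delta_t(G,E) = 0$, is equivalent to our condition $\delta_t(G,E) > 0$.
Without this condition the statement is false, as we show in Section \ref{sec:example}.
The applications in \cite{Kim} concern categories of finite type and are not affected.
\end{rmk}

These two theorems contain Theorem \ref{thm:kim}, and hence also its consequence.

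\begin{cor}[\cite{Kim}, Corollary 1.8]
Under the hypothesis of Theorem \ref{thm:kim}, we have $h_t(T_S) = h_t(C_S[2])$ whenever the right-hand side is nonnegative.
This includes $t=0$ if $\cC \neq 0$.
\end{cor}

Our argument can also be run with the twist and the cotwist interchanged.
This removes the hypothesis from the corollary at $t = 0$.

\begin{prop}\label{prop:zero}
Every spherical functor $S : \cC \to \cD$ satisfies $h_t(C_S[2]) \leq \max\{2t,h_t(T_S)\}$.
If $\cC$ and $\cD$ are nonzero, then
\begin{equation*}
h_0(T_S) = h_0(C_S).
\end{equation*}
\end{prop}

\subsection{Structure of the paper}

Section \ref{sec:prelim} contains the definitions and the only lemma we need.
The lemma is known, but we include its proof.

Theorems \ref{thm:upper} and \ref{thm:lower} are proved in Section \ref{sec:main}.
The arguments for the lower bounds are Kim's in substance, and the use of the twist triangle to estimate complexity comes from \cite{Ouc}, \cite{Fan} and \cite{Kim}.
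The simplification is in the upper bound.
Instead of applying $T_S^n$ to the twist triangle and summing over $n$, we evaluate the triangle at $T_S^nG$ and use the classical comparison between the ratio test and the root test.
This makes the following ingredients of \cite{Kim} unnecessary: the octahedral diagram giving $T_SS \cong SC_S[2]$ (Lemma 2.9 (1)), the estimates for nested cone decompositions (Lemma 3.2 and Corollary 3.3), the case analysis for sums of submultiplicative sequences (Lemma 3.4), and the formula for entropy in terms of two different generators.

Sections \ref{sec:application} and \ref{sec:example} contain the proof of Proposition \ref{prop:zero} and the counterexample.
The proofs of the main theorems do not depend on them.

\subsection{Conventions}

We keep the setting of \cite{Kim}.
Categories are linear over a field $\mathbb{K}$, and cones of natural transformations are formed in dg enhancements.
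A statement involving the entropy of an endofunctor presupposes that its category has a {\em split-generator}, i.e., an object lying in no proper thick subcategory.
A category is of {\em finite type} if $\bigoplus_n \Hom(E,F[n])$ is finite dimensional for all $E,F$.
We set $\log 0 = -\infty$ and fix $t \in \mathbb{R}$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Categorical entropy}

For classes $\mathcal{A},\mathcal{B}$ of objects of a triangulated category, let $\mathcal{A} * \mathcal{B}$ be the class of objects $F$ that fit into an exact triangle $A \to F \to B \to A[1]$ with $A \in \mathcal{A}$ and $B \in \mathcal{B}$.
The operation $*$ is associative by the octahedral axiom \cite[Lemme 1.3.10]{BBD}.
An empty product is the class of zero objects.

\begin{dfn}[\cite{DHKK}, Sections 2.1 and 2.2]\label{dfn:entropy}
Let $G$ be a split-generator of $\cD$.
The {\em complexity} of an object $F$ and the {\em categorical entropy} of an exact endofunctor $\Phi$ are
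\begin{align*}
\delta_t(G,F) &= \inf\Bigl\{\sum_{i=1}^k e^{n_it} \Bigm| F \oplus X \in G[n_1] * \cdots * G[n_k] \text{ for some } X\Bigr\} \in [0,\infty),\\
h_t(\Phi) &= \lim_{n \to \infty} \frac{1}{n}\log\delta_t(G,\Phi^nG) \in [-\infty,\infty).
\end{align*}
\end{dfn}

The only fact about entropy that we take for granted is that this definition makes sense: the limit exists and does not depend on $G$ \cite[Section 2.2]{DHKK}.

It is convenient to borrow the notation of normed spaces.
Choose a split-generator $G_\cD$ of each category $\cD$ under consideration.
For an object $F$ of $\cD$ and an exact functor $\Phi : \cD \to \cD'$, put
\begin{equation*}
|F| = \delta_t(G_\cD,F), \qquad \|\Phi\| = |\Phi G_\cD|,
\end{equation*}
the last complexity being computed in $\cD'$.
For an endofunctor $\Phi$, put
\begin{equation*}
r(\Phi) = e^{h_t(\Phi)} = \lim_{n \to \infty} \|\Phi^n\|^{1/n}.
\end{equation*}
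Directly from the definition, $|F[n]| = e^{nt}|F|$ and $|F| \leq |F \oplus X|$.
If $t = 0$, then $|F| \geq 1$ for $F \not\cong 0$, so an autoequivalence of a nonzero category has $h_0 \geq 0$.

Part (1) of the next lemma appears in \cite[Lemma 3.1]{Kim} and \cite[Lemma 2.1]{Woo}, and part (2) combines two inequalities of \cite[Section 2.1]{DHKK}.

\begin{lem}\label{lem:norm}
The following inequalities hold.
\begin{itemize}
\item[(1)] $|F| \leq |F'| + |F''|$ for every exact triangle $F' \to F \to F'' \to F'[1]$ in $\cD$.
\item[(2)] $|\Phi F| \leq \|\Phi\|\,|F|$ for every exact functor $\Phi : \cD \to \cD'$ and every object $F$ of $\cD$.
\end{itemize}
\end{lem}

\begin{proof}
Write $G = G_\cD$.

(1)
Suppose that $F' \oplus X' \in G[n_1] * \cdots * G[n_k]$ and $F'' \oplus X'' \in G[m_1] * \cdots * G[m_l]$.
Adding the split triangle $X' \to X' \oplus X'' \to X''$ to the given one, we get
\begin{equation*}
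F \oplus X' \oplus X'' \in G[n_1] * \cdots * G[n_k] * G[m_1] * \cdots * G[m_l].
\end{equation*}
Thus $|F| \leq \sum_i e^{n_it} + \sum_j e^{m_jt}$.
Now take infima.

(2)
If $F \oplus X \in G[n_1] * \cdots * G[n_k]$, then $\Phi F \oplus \Phi X \in \Phi G[n_1] * \cdots * \Phi G[n_k]$.
By (1),
\begin{equation*}
|\Phi F| \leq |\Phi F \oplus \Phi X| \leq \sum_i |\Phi G[n_i]| = \|\Phi\| \sum_i e^{n_it}.
\end{equation*}
Now take the infimum.
\end{proof}

\subsection{Spherical functors}

Let $S : \cC \to \cD$ be an exact functor with left adjoint $L$ and right adjoint $R$.
The counit and the unit of $S \dashv R$ define the {\em twist} and the {\em cotwist}
\begin{equation*}
T_S = \Cone(SR \to \mathrm{Id}_\cD), \qquad C_S = \Cone(\mathrm{Id}_\cC \to RS)[-1].
\end{equation*}

\begin{dfn}[\cite{AL}; see \cite{Kim}, Definition 2.6]\label{dfn:spherical}
The functor $S$ is {\em spherical} if $T_S$ and $C_S$ are autoequivalences, $R \cong LT_S[-1]$, and $R \cong C_SL[1]$.
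\end{dfn}

From now on $S$ is spherical, and we abbreviate
\begin{equation*}
T = T_S, \qquad K = C_S[2], \qquad G = G_\cD.
\end{equation*}
By the definition of $T$, every object $F$ of $\cD$ sits in an exact triangle
\begin{equation}\label{eq:triangle}
F \to TF \to SRF[1] \to F[1].
\end{equation}
The two isomorphisms in Definition \ref{dfn:spherical} give
\begin{equation}\label{eq:commute}
RT \cong C_SLT[1] \cong C_SR[2] = KR.
\end{equation}

\section{Entropy of twist and cotwist functors}\label{sec:main}

\subsection{Lower bound}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
(1)
Suppose that $RX$ split-generates $\cC$.
After replacing $G$ by $G \oplus X$, we may take $G_\cC = RG$.
By \eqref{eq:commute} and Lemma \ref{lem:norm} (2),
\begin{equation*}
\|K^n\| = |K^nRG| = |RT^nG| \leq \|R\|\,\|T^n\|.
\end{equation*}
Taking $n$th roots gives $r(K) \leq r(T)$.

(2)
Since $SRE \cong 0$, the triangle \eqref{eq:triangle} gives $TE \cong E$.
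Hence
\begin{equation*}
0 < |E| = |T^nE| \leq \|T^n\|\,|E|
\end{equation*}
for all $n$, and so $r(T) \geq 1$.

It remains to see that a nonzero object $E$ has $|E| > 0$ in the two stated cases.
If $E \oplus X \in G[n_1] * \cdots * G[n_k]$, then $\Hom(G[n_i],E) \neq 0$ for some $i$, because $\Hom(E \oplus X,E) \neq 0$.
Therefore $|E| \geq \inf\{e^{nt} \mid \Hom(G[n],E) \neq 0\}$.
This infimum is $1$ if $t = 0$, and is taken over a finite set if $\cD$ is of finite type.
\end{proof}

\subsection{Upper bound}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Take $F = T^nG$ in \eqref{eq:triangle}.
By \eqref{eq:commute}, the third term is $SK^nRG[1]$.
Thus Lemma \ref{lem:norm} gives
\begin{equation}\label{eq:step}
\|T^{n+1}\| \leq \|T^n\| + c\,\|K^n\|, \qquad \text{where } c = e^t\,\|S\|\,\|R\|.
\end{equation}

If $r(T) \leq 1$, there is nothing to prove.
Otherwise fix $\lambda$ with $1 < \lambda < r(T)$.
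Since $\|T^n\|$ is not $O(\lambda^n)$, we have $\|T^{n+1}\| > \lambda\|T^n\|$ for infinitely many $n$.
For these $n$, \eqref{eq:step} yields
\begin{equation*}
(\lambda - 1)\,\|T^n\| < c\,\|K^n\|.
\end{equation*}
Taking $n$th roots and passing to the limit along these $n$, we obtain $r(T) \leq r(K)$.
\end{proof}

\section{Application to the entropy at $t=0$}\label{sec:application}

Proposition \ref{prop:zero} is a categorical analogue of Jacobson's lemma, by which operators $1-ab$ and $1-ba$ have the same spectrum away from $1$.

\begin{proof}[Proof of Proposition \ref{prop:zero}]
Passing to left adjoints in \eqref{eq:commute} gives $T^{-1}S \cong SK^{-1}$, that is, $SK \cong TS$.
By the definition of the cotwist, every object $F$ of $\cC$ sits in an exact triangle
\begin{equation*}
RSF[1] \to KF \to F[2] \to RSF[2].
\end{equation*}
For $F = K^nG_\cC$, the first term is $RT^nSG_\cC[1]$.
So Lemma \ref{lem:norm} gives
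\begin{equation*}
\|K^{n+1}\| \leq e^{2t}\,\|K^n\| + c\,\|T^n\|
\end{equation*}
with $c$ as in \eqref{eq:step}.
If $r(K) > e^{2t}$, fix $\lambda$ strictly between these two numbers.
As before, $(\lambda - e^{2t})\|K^n\| < c\,\|T^n\|$ for infinitely many $n$, and so $r(K) \leq r(T)$.
This proves the first assertion.

If both categories are nonzero, then $h_0(T)$ and $h_0(K) = h_0(C_S)$ are nonnegative.
The first assertion and Theorem \ref{thm:upper} then say that each is at most the other.
\end{proof}

\begin{rmk}
The Gromov--Yomdin type results \cite[Proposition 1.9 and Corollary 1.10]{Kim} use the hypothesis on the image of $R$ only to obtain $h_0(T_S) \leq h_0(C_S)$.
They therefore hold without it.
Likewise, in computing $h_0$ for a composition of two spherical twists, Barbacovi--Kim \cite{BK} verify this hypothesis under a vanishing condition on the graded space of morphisms between the two objects.
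Proposition \ref{prop:zero} makes that verification unnecessary at $t=0$.
\end{rmk}

\section{Example}\label{sec:example}

We show that $\Ker SR \neq 0$ alone does not imply $h_t(T_S) \geq 0$.
The reason is that complexity degenerates in periodic categories when $t \neq 0$, a phenomenon noted in \cite[Section 2.1]{DHKK} and \cite[Section 2]{BCJKL}.

Consider the dg algebras with zero differential
\begin{equation*}
A = \mathbb{K}[x]/(x^2), \quad \deg x = 3, \qquad B = \mathbb{K}[u,u^{-1}], \quad \deg u = 2.
\end{equation*}
The free module $A$ is a $3$-spherical object of $\Perf(A)$.
Hence $- \otimes_\mathbb{K} A : \Perf(\mathbb{K}) \to \Perf(A)$ is a spherical functor, and its twist sends $A$ to $\Cone(A \oplus A[-3] \xrightarrow{(1,x)} A) \cong A[-2]$.
Let $S$ be the composition of this functor with the inclusion of the first factor into
\begin{equation*}
\cD = \Perf(A) \times \Perf(B).
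\end{equation*}
On the second factor, both adjoints of $S$ vanish and $T_S$ is the identity.
So $S$ is again spherical, and $(0,B)$ is a nonzero object of $\Ker SR$.

Multiplication by $u$ gives $B[-2] \cong B$.
The split-generator $G = (A,B)$ of $\cD$ therefore satisfies
\begin{equation*}
T_SG \cong (A[-2],B) \cong G[-2].
\end{equation*}
It follows that $\delta_t(G,T_S^nG) \leq e^{-2nt}$, and $h_t(T_S) \leq -2t < 0$ for every $t > 0$.

\end{document}
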